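\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theo}[propo]{Theorem}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{lem}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[propo]{Definition}
\newtheorem{rema}[propo]{Remark}
\newtheorem{exam}[propo]{Example}
\def\scO{\mathcal{O}}
\def\scR{\mathcal{R}}
\def\scT{\mathcal{T}}
\def\scU{\mathcal{U}}
\def\scV{\mathcal{V}}
\def\scF{\mathcal{F}}
\def\scE{\mathcal{E}}
\def\bA{\mathbb{A}}
\def\id{\mathrm{id}}
\def\Cyl{\mathrm{Cyl}}
\def\BarC{\mathrm{Bar}}
\def\Hom{\mathrm{Hom}}

\title[Finite coherence]{Finite Presentations of Homotopy Coherent Structures on Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which operad actions on spaces correspond to a structure on categories given by finitely many
functors, natural transformations and axioms? We prove that this happens exactly when the operad is,
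up to homotopy, recursively presented and has a finite 1-skeleton.
\end{abstract}

\maketitle

Stasheff \cite{Sta} found that a multiplication on a space needs an infinite sequence of homotopies
in order to be coherently associative. Mac Lane \cite{Mac} found that on a category one natural
isomorphism and one pentagon are enough. The same economy has appeared repeatedly since. Symmetric
monoidal categories account for $E_\infty$-spaces \cite{Th2}, braided ones for $E_2$-spaces \cite{F},
and ribbon braided ones for framed $E_2$-spaces \cite{SW}. The $n$-fold monoidal categories of
\cite{BFSV} account for $E_n$-spaces, and the $A_n$-monoidal categories of Fiedorowicz, Gubkin and
Vogt \cite{FGV} for $A_n$-spaces. For finite $n$, each of these structures consists of finitely many
functors and natural transformations, subject to finitely many axioms.

By a theorem of Fiedorowicz, Stelzer and Vogt \cite{FSV}, the algebras over a $\Sigma$-free operad
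in $CAT$ have the same homotopy category as the algebras over its classifying space. So the question
which \cite{FGV} answers for $A_n$ can be put to any topological or simplicial operad $\scO$, in the
following form. Is there a \emph{finitely presented} operad in $CAT$ with the homotopy type of
$\scO$? The positive answers listed above were found one at a time, and they depend on the special
geometry of associahedra and configuration spaces.

In this paper we settle the question for all operads. Two conditions are easily seen to be necessary.
The operad must have a model which a computer can enumerate, and it must have a cell structure with
finitely many cells of dimensions 0 and 1. We prove that these conditions are sufficient. No bound
is needed on the number, the dimensions or the arities of the remaining cells. Moreover the structure
can always be chosen to have just two natural transformations and no coherence diagrams, all its
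axioms being equations between functors. The theorem applies for instance to the framed little
$n$-discs and to the genus zero Deligne--Mumford operad. For the latter, and for the former when
$n\ge3$, we know of no earlier finite description.

The result is in the tradition of Higman's embedding theorem \cite{Hig}, and of the theorem of
Baumslag, Dyer and Miller \cite{BDM} on the homology of finitely presented groups. The difficulty is
that such theorems enlarge the given object by a machine which enumerates its relations, whereas here
the machine must leave no trace in the homotopy type. Even for operads with only unary operations the
result seems to be new. In that case it determines the homotopy types of the classifying spaces of
finitely presented monoids.

In section 1 we give the definitions and state the main theorem. In section 2 we show that an operad
satisfying the two conditions has a model which is presented by finitely many contractible
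\emph{families} of generators and relations. In section 3 we arrange for these families to be
governed by a finitely presented monoid. The machine is placed inside the parameter space of the
families, which stays contractible. In section 4 we convert the parameters into unary operations and
complete the proof. Section 5 contains applications.

We assume familiarity with operads and with homotopy colimits. Our operads have one colour and
symmetric group actions, and they may have nullary operations. Weak equivalences and 1-connected
maps of operads are defined arity by arity, and two operads are \emph{equivalent} if they are joined
by a chain of weak equivalences. Spaces are compactly generated, connected spaces are nonempty, $N$
denotes the nerve and $B=|N(-)|$.

It should be stressed that, as in \cite{BFSV} and \cite{FGV}, we allow strict equations between
functors among the axioms. Also, ours is an existence theorem. The presentations it produces are
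large, and they are no substitute for the classical ones where those are available.

\section{Finitely presented operads in $CAT$}

A \emph{graded set} $X$ is a sequence of sets $X(m)$, $m\ge0$. We write $FX$ for the free operad on
$X$. Its elements of arity $n$, called \emph{terms}, are planar rooted trees with leaves numbered
$1,\dots,n$, in which each node with $m$ inputs is labelled by an element of $X(m)$. We use the same
notation for graded simplicial sets, working degreewise.

\begin{defi}
An operad in $CAT$ is \emph{finitely presented} if it is presented by
\begin{itemize}
\item a finite graded set of generating objects,
\item finitely many equations between terms in these,
\item finitely many generating morphisms between terms of equal arity, and
\item finitely many equations between parallel morphisms built from these.
\end{itemize}
An algebra over it is thus a category $\mathcal C$ with finitely many functors
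$\mathcal C^m\to\mathcal C$ and finitely many natural transformations, satisfying finitely many
axioms.
\end{defi}

\begin{defi}
An \emph{enumerated set} is the quotient of a recursively enumerable subset of $\mathbb N$ by a
recursively enumerable equivalence relation. A map of enumerated sets is \emph{computable} if it is
induced by a partial recursive function. A simplicial set or simplicial operad is \emph{recursively
presented} if its sets of simplices are enumerated and its structure maps are computable, uniformly
in degree and arity.
\end{defi}

\begin{rema}\label{effective}
Enumerated sets are closed under finite limits, images, and colimits of computable countable
diagrams, and a computable bijection has a computable inverse. In each case a program for the output
can be computed from a program for the input. The same therefore holds for every construction
assembled from these. This includes operads given by generators and relations, mapping cylinders,
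$\mathrm{Ex}^\infty$, and the factorization of a map into an anodyne extension and a Kan fibration
by the small object argument. We call such constructions \emph{effective}.
\end{rema}

\begin{defi}
A \emph{finite 1-dimensional operad} is a simplicial operad $Q$ obtained from $FX$, with $X$ a finite
graded set, by freely adjoining finitely many edges between terms. A simplicial operad $\scO$ has a
\emph{finite 1-skeleton} if there is a 1-connected map from such a $Q$ to
$\mathrm{Ex}^\infty\scO$.
\end{defi}

Since $Q$ is cofibrant, this condition is invariant under equivalence. The main theorem reads as
follows.

\begin{theo}\label{main}
For a simplicial operad $\scO$ the following are equivalent.
\begin{enumerate}
\item $\scO$ is equivalent to the nerve of a finitely presented operad in $CAT$.
\item $\scO$ is equivalent to a recursively presented operad and has a finite 1-skeleton.
\item $\scO$ is equivalent to $N\scT$, where $\scT$ is a $\Sigma$-free operad in $CAT$ of the
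following form. There are a finitely presented operad of sets $\scR$ and an element $e\in\scR(1)$,
and $\scT$ is obtained from $\scR$ by freely adjoining two unary objects $d$, $h$ and two morphisms
$$\id\longrightarrow h\longleftarrow e\circ d.$$
\end{enumerate}
\end{theo}

Clearly (3) implies (1). To see that (1) implies (2), let $\scT$ be finitely presented. Enumerating
the consequences of the presentation shows that $N\scT$ is recursively presented. Let $Q$ have the
same generating objects, one edge for each equation between terms, and one edge for each generating
morphism. The evident map $Q\to N\scT$ is onto on vertices. Two vertices with the same image are
joined by a path with constant image, and every morphism of $\scT$ is a composite of images of edges.
Hence every edge path in $N\scT(n)$ lifts up to homotopy, with prescribed endpoints. So $Q\to N\scT$
is 1-connected.

The proof that (2) implies (3) occupies the next three sections. We first note what it means for
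algebras.

\begin{coro}\label{algebras}
Let $\scO$ be $\Sigma$-free and satisfy (2), and let $\scT$ be as in (3). Then $\scT$-categories and
$|\scO|$-spaces have equivalent homotopy categories. In particular every $|\scO|$-space is weakly
equivalent, after change of operads, to the classifying space of a $\scT$-category.
\end{coro}

\begin{proof}
The main theorem of \cite{FSV} says that for $\Sigma$-free $\scT$ the functor $B$ from
$\scT$-categories to $B\scT$-spaces becomes an equivalence once the weak equivalences are inverted.
Equivalent $\Sigma$-free operads have equivalent homotopy categories of algebras \cite{BV},
\cite{BM}.
\end{proof}

We will need a concrete model for homotopy pushouts of operads. If $P\leftarrow A\to P'$ are
simplicial objects in a category with coproducts, we write $\Cyl(P\leftarrow A\to P')$ for the double
mapping cylinder. In degree $q$ it is the coproduct of $P_q$, of $P'_q$, and of $q$ copies of $A_q$.

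\begin{rema}\label{rigid}
A nontrivial automorphism of a nonplanar rooted tree fixes some node while permuting its inputs
nontrivially. Suppose the nodes are labelled by elements of $\Sigma$-free symmetric sequences. Then
the automorphism group of the tree acts freely on the labellings, so passing to the quotient
preserves weak equivalences. For the same reason $\Sigma_n$ acts freely on the isomorphism classes of
labelled trees with $n$ numbered leaves.
\end{rema}

\begin{lem}\label{cyl}
If $P$, $A$ and $P'$ are $\Sigma$-free simplicial operads, then $\Cyl(P\leftarrow A\to P')$ is
$\Sigma$-free and is a homotopy pushout.
\end{lem}

\begin{proof}
The elements of $P\amalg P'$ are trees whose nodes are labelled alternately by nonidentity elements
of $P$ and $P'$. Filter by the number of nodes. At each stage we attach, for each alternating tree,
the space of all its labellings along the subspace where some label is the identity, modulo
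automorphisms. By Remark \ref{rigid}, coproducts of $\Sigma$-free operads are therefore $\Sigma$-free
and preserve weak equivalences. The same follows for $\Cyl$, which is the diagonal of a bisimplicial
operad made of such coproducts. For cofibrant operads $\Cyl$ is the usual homotopy pushout, and
cofibrant replacement gives the general case.
\end{proof}

\section{Presentations by contractible families}

An operad with a finite 1-skeleton may have cells of arbitrarily large arity. Our first task is to
produce all of them from generators and relations of finitely many shapes.

\begin{defi}
A \emph{scheme} consists of a finite graded set $X$ of \emph{types}, a distinguished type
$\iota\in X(1)$, and a finite family of \emph{rules} $\rho=(t_\rho,z_\rho)$. Here $t_\rho\in FX$ is a
term with at least one node, and $z_\rho$ is a type of the same arity. For each type $x$ the family
is required to contain the \emph{unit rules}
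$$(\iota\circ x,\;x)\qquad\mbox{and}\qquad(x\circ(\iota_1,\dots,\iota_m),\;x),
\quad \iota_j\in\{\iota,\id\}.$$
In particular $(x,x)$ is a rule.

A \emph{system} $V$ for this scheme consists of simplicial sets $V_x$ and $V_\rho$ together with maps
$V_\rho\to V_{t_\rho}\times V_{z_\rho}$. Here $V_t$ is the space of labellings of $t$, that is the
product over the nodes of $t$ of the corresponding $V_x$. We write $\langle V\rangle$ for the
simplicial operad generated by the $V_x$, in which each simplex of $V_\rho$ equates a labelled term
with a generator. The system is \emph{good} if
\begin{enumerate}
\item each $V_x$ is weakly contractible, and a vertex $1\in V_\iota$ is given;
\item each $V_\rho$ is a connected subcomplex of $V_{t_\rho}\times V_{z_\rho}$;
\item if $\rho$ is a unit rule for $x$, then $V_\rho$ contains all \emph{trivial relations}, in
which the two occurrences of $x$ have the same label and the added $\iota$'s have the label 1.
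\end{enumerate}
For a good system we put $P(V)=\langle V\rangle/(1=\id)$.
\end{defi}

\begin{exam}\label{start}
Every finite 1-dimensional operad has the form $P(V)$. For each generating vertex take a type $x$
with $V_x$ a point, and let $V_\iota=\{1\}$. For each adjoined edge from $t$ to $t'$ take a type $z$
with $V_z=\Delta^1$, and rules $(\iota\circ t,z)$ and $(\iota\circ t',z)$. Each of these rules has a
single relation, which prescribes one endpoint. The unit rules have only the trivial relations.
\end{exam}

From now on the scheme is fixed. We organize the applications of its rules into a graph, as is
customary in rewriting theory \cite{SOK}.

\begin{defi}
Let $\Theta$ be the following graph, graded by arity. Its vertices, called \emph{states}, are the
terms $t\in FX$ with at least one node. Its edges, called \emph{moves}, are the triples
$\theta=(t,v,\rho)$ in which $v$ is a node of $t$ of type $z_\rho$. The ends of $\theta$ are
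$\partial_0\theta=t$ and the term $\partial_1\theta$ obtained by substituting $t_\rho$ for $v$.

A \emph{$\Theta$-graph} $\Gamma$ is a graph $\partial_0,\partial_1:\Gamma^1\to\Gamma^0$ in simplicial
sets with a map to $\Theta$. We write $\Gamma^0_t$ and $\Gamma^1_\theta$ for the fibres. A map of
$\Theta$-graphs is a \emph{weak equivalence} if it is one on each fibre. For any graph in simplicial
sets, $\pi\Gamma$ denotes the coequalizer of $\partial_0,\partial_1$, and
$\|\Gamma\|=\Gamma^0\cup(\Gamma^1\times\Delta^1)$ denotes their homotopy coequalizer.
\end{defi}

The map $\|\Gamma\|\to\pi\Gamma$ is always 1-connected, being the diagonal of a degreewise
1-connected map. A good system $V$ determines a $\Theta$-graph $\Gamma(V)$. Its states are the
labelled terms. A move over $(t,v,\rho)$ is a simplex of $V_\rho$ together with labels for the nodes
of $t$ other than $v$. The unit rules make the class of 1 an identity for the composition of terms,
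so that
$$\pi\Gamma(V)=P(V).$$

Coequalizers are far from being homotopy invariant, and we exploit this.

\begin{lem}\label{fibrant}
Let $V$ be good and let $f:P(V)\to Z$ be a 1-connected map of graded simplicial sets. Then one can
effectively construct a weak equivalence of $\Theta$-graphs $\Gamma(V)\to\Gamma'$ such that
$\pi\Gamma'\cong Z$ and the induced map of coequalizers is $f$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(V)$. Factor first the maps $\Gamma^0_t\to Z$, and then the maps out of
$\Gamma^1_\theta$, as anodyne extensions followed by Kan fibrations:
$$\Gamma^0_t\to\Gamma'^0_t\to Z,\qquad
\Gamma^1_\theta\to\Gamma'^1_\theta\to
\Gamma'^0_{\partial_0\theta}\times_Z\Gamma'^0_{\partial_1\theta}.$$
For a simplex $z:\Delta^q\to Z$ let $\Gamma'[z]$ be the simplicial graph of lifts of $z$. We must
show that the ordinary graph formed by its 0-simplices is connected.

The spaces of states and of moves in $\Gamma'[z]$ are homotopy fibres over $Z$. Homotopy fibres
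commute with homotopy colimits, so $\|\Gamma'[z]\|$ is a homotopy fibre of
$\|\Gamma\|\simeq\|\Gamma'\|\to Z$. This map is 1-connected, so $\|\Gamma'[z]\|$ is connected.

It now suffices to join by a move any two lifts which lie in the same component of
$\Gamma'^0_t[z]$. They form a simplex in a component of $\Gamma'^0_t\times_Z\Gamma'^0_t$ which meets
the diagonal, and hence meets the diagonal of $\Gamma^0_t$. Let $\theta$ apply the rule $(x,x)$ at
the root node of $t$. The image of the Kan fibration
$\Gamma'^1_\theta\to\Gamma'^0_t\times_Z\Gamma'^0_t$ is a union of components, and it contains the
diagonal of $\Gamma^0_t$ because of the trivial relations. So it contains our simplex.
\end{proof}

Next we associate an operad to a $\Theta$-graph. Each state will contribute a term in new generators,
and each move will force two such terms to be equal. Since only relations of bounded size are
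available, the equality has to be passed along the tree one node at a time.

\begin{defi}\label{gadget}
Let $\Gamma$ be a $\Theta$-graph. We work in a fixed simplicial degree. Write $t_\gamma\in FX$ for
the term under a state $\gamma$, and put $t_\epsilon=t_{\partial_0\epsilon}$ for a move $\epsilon$.
The operad $G(\Gamma)$ has the generators
\begin{itemize}
\item $a(\gamma,w)$, of the arity of $w$, for each state $\gamma$ and node $w$ of $t_\gamma$;
\item $b(\epsilon,w)$, of the arity of $w$, for each move $\epsilon$ and node $w$ of $t_\epsilon$;
\item unary $u_0(\epsilon,w)$ and $u_1(\epsilon,w)$, for each move $\epsilon$ and non-root node $w$
of $t_\epsilon$.
\end{itemize}
We put $u_i(\epsilon,w)=\id$ if $w$ is the root node or a leaf. Suppose $\epsilon$ lies over
$(t,v,\rho)$. A node $w$ of $t_\epsilon$ corresponds to a part of $t_{\partial_i\epsilon}$. This part
is a copy of $t_\rho$ if $i=1$ and $w=v$, and a single node otherwise. Let $a_i(\epsilon,w)$ be the
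composite of the generators $a(\partial_i\epsilon,-)$ over this part. The relations of $G(\Gamma)$
are
$$u_i(\epsilon,w)\circ b(\epsilon,w)=
a_i(\epsilon,w)\circ\big(u_i(\epsilon,w_1),\dots,u_i(\epsilon,w_m)\big),\qquad i=0,1,\leqno(*)$$
where $w_1,\dots,w_m$ are the nodes or leaves immediately above $w$.
\end{defi}

\begin{exam}
Suppose a move joins two states consisting of three unary nodes each. With abbreviated notation the
relations at one end are
$$b_1=a_1u_2,\qquad u_2b_2=a_2u_3,\qquad u_3b_3=a_3,$$
and at the other end $a$ and $u$ are replaced by $a'$ and $u'$. Hence
$a_1a_2a_3=b_1b_2b_3=a'_1a'_2a'_3$.
\end{exam}

In general let $a(\gamma)$ and $b(\epsilon)$ be the composites of the generators over the whole of
$t_\gamma$ and $t_\epsilon$. Applying $(*)$ from the root upwards gives
$a(\partial_0\epsilon)=b(\epsilon)=a(\partial_1\epsilon)$. So there is a natural map
$F\pi\Gamma\to G(\Gamma)$. The following lemma is the main point of this section.

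\begin{lem}\label{key}
The operad $G(\Gamma)$ is $\Sigma$-free. If $\Gamma\to\Gamma'$ is a weak equivalence of
$\Theta$-graphs, then
$$\xymatrix{F\pi\Gamma\ar[r]\ar[d]&F\pi\Gamma'\ar[d]\\ G(\Gamma)\ar[r]&G(\Gamma')}$$
is a homotopy pushout of operads.
\end{lem}

\begin{proof}
Call $a(\gamma,w)$ and $b(\epsilon,w)$ \emph{root generators} if $w$ is the root node. Let
$H=H(\Gamma)$ be the operad presented by all the other generators and by the relations $(*)$ at
non-root nodes. Read these relations from left to right as rewriting rules. Each application removes
one generator $b$, and two occurrences of left hand sides in a term have no node in common. So each
element of $H$ is represented by a unique irreducible term. In particular $H$ is $\Sigma$-free.

We claim that $H(\Gamma)\to H(\Gamma')$ is a weak equivalence. Let $H_k$ be the image of the terms
with at most $k$ generators $b$. By uniqueness of irreducible representatives, $H_k$ is obtained from
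$H_{k-1}$ by attaching the space of terms with exactly $k$ generators $b$ along the subspace of
reducible ones. This space of terms is a disjoint union, with an indexing set independent of
$\Gamma$, of finite products of spaces $\Gamma^0_t$ and $\Gamma^1_\theta$. In each product the
reducible terms form the union of the diagonals
$\Gamma^1_\theta\subset\Gamma^1_\theta\times\Gamma^1_\theta$ in certain disjoint pairs of factors.
The claim follows from the gluing lemma.

For a right $H$-module $L$ let $H\{L\}$ be the universal operad under $H$ which receives a module map
from $L$. Its elements are trees whose root node is labelled in $H$ and whose other nodes are
labelled in $L$. One composes by grafting, and letting the root label of the upper tree act on the
node below it. By Remark \ref{rigid}, on $\Sigma$-free pairs $(H,L)$ this construction has
$\Sigma$-free values and preserves weak equivalences.

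Let $\Lambda^0$ and $\Lambda^1$ be the free right $H$-modules on the root generators $a$ and $b$
respectively. The right hand sides of the relations $(*)$ at root nodes define module maps
$\partial_0,\partial_1:\Lambda^1\to\Lambda^0$, and
$$G(\Gamma)=H\{\pi\Lambda\}.$$
Write $Y\circ H$ for the free right module on a graded simplicial set $Y$. The elements $a(\gamma)$
and $b(\epsilon)$ define a map of graphs $\Gamma\circ H\to\Lambda$. We analyze it in a fixed degree.

An element of $\Lambda$ is an irreducible term with a root generator at the bottom. Call it
\emph{complete} if it begins with the whole of some $a(\gamma)$ or $b(\epsilon)$. Then
$\Gamma\circ H$ maps isomorphically onto the subgraph of complete elements. Let $y\in\Lambda^1$ be
incomplete, with bottom generator belonging to $\epsilon$. Let $\kappa\ne t_\epsilon$ be the largest
subtree containing the root such that $y$ begins with the composite of the $b(\epsilon,w)$ over
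$\kappa$. Then $\partial_iy$ is obtained by replacing these $b(\epsilon,w)$ with $a_i(\epsilon,w)$,
and inserting $u_i(\epsilon,w)$ on each edge which leads from $\kappa$ to a node $w$ of $t_\epsilon$
outside $\kappa$. The result is irreducible, by maximality of $\kappa$, and it is incomplete. The
inserted generators sit exactly where it first departs from $a(\partial_i\epsilon)$, and there is at
least one of them. So $\partial_iy$ determines $i$, $\epsilon$, $\kappa$, and finally $y$. Thus in
each degree $\Lambda$ is the disjoint union of $\Gamma\circ H$, of isolated vertices, and of isolated
edges with two distinct ends.

It follows that $\pi\Lambda$, and hence $G(\Gamma)$, is $\Sigma$-free. It also follows that
$$\Cyl\big(\|\Lambda\|\leftarrow\|\Gamma\|\circ H\to\pi\Gamma\circ H\big)\longrightarrow\pi\Lambda$$
is the diagonal of a degreewise weak equivalence. Applying $H\{-\}$ we obtain a weak equivalence
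$$\Cyl\big(H\{\|\Lambda\|\}\leftarrow F\|\Gamma\|\to F\pi\Gamma\big)\longrightarrow G(\Gamma).$$
By Lemma \ref{cyl} the left square in
$$\xymatrix{F\|\Gamma\|\ar[r]\ar[d]&F\pi\Gamma\ar[r]\ar[d]&F\pi\Gamma'\ar[d]\\
H\{\|\Lambda\|\}\ar[r]&G(\Gamma)\ar[r]&G(\Gamma')}$$
is a homotopy pushout. Both operads in the left column are homotopy invariant in $\Gamma$. So the
outer rectangle is equivalent to the left square for $\Gamma'$, and is a homotopy pushout too. Hence
so is the right square.
\end{proof}

The operad $G(\Gamma)$ is presented by a system for our fixed scheme. To see this, introduce further
generators $b'_i(\epsilon,w)$ and $b''_i(\epsilon,w)$, and break $(*)$ into the three relations
$$a_i=b'_i,\qquad b'_i\circ(u_i,\dots,u_i)=b''_i,\qquad u_i\circ b=b''_i.$$
Give the generators $u_i$ the type $\iota$, and all other generators the type of their node $w$. Each
of the three relations is then an instance of $\rho$ or of a unit rule. This defines a system
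$\Pi\Gamma$ with $\langle\Pi\Gamma\rangle=G(\Gamma)$. Its spaces are disjoint unions of copies of the
$\Gamma^0_t$ and $\Gamma^1_\theta$, so $\Pi$ preserves weak equivalences.

For good $V$ there is a map of systems $\Pi\Gamma(V)\to V$. It sends each $u_i$ to 1, and
$a(\gamma,w)$ to the label of $w$ in $\gamma$. It sends $b$, $b'_i$ and $b''_i$ at $(\epsilon,w)$ to
the label of $w$ in $\partial_0\epsilon$. The relation $a_1=b'_1$ at $v$ goes to the simplex of
$V_\rho$ specified by $\epsilon$, and all other relations go to trivial ones. The resulting composite
$P(V)=\pi\Gamma(V)\to G(\Gamma(V))\to P(V)$ is the identity.

\begin{theo}\label{families}
If $\scO$ satisfies condition (2) of Theorem \ref{main}, then there is a recursively presented good
system $V$ such that $P(V)$ is $\Sigma$-free and equivalent to $\scO$.
\end{theo}

\begin{proof}
Multiply a recursively presented model of $\scO$ by the Barratt--Eccles operad and apply
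$\mathrm{Ex}^\infty$. This gives a model $S$ which is recursively presented, $\Sigma$-free and
fibrant. By Example \ref{start} there are a good system $V$, with $P=P(V)$ $\Sigma$-free, and a
1-connected map $f:P\to S$. This map is computable, being determined by finitely many data. We
describe an effective procedure which turns any such triple $(V,S,f)$ into another one. It does not
use the fibrancy of $S$.

Let $\Gamma=\Gamma(V)\to\Gamma'$ be given by Lemma \ref{fibrant}, with $\pi\Gamma'=S$. Form the
system $\Cyl(V\leftarrow\Pi\Gamma\to\Pi\Gamma')$. The inclusion of $V$ is a weak equivalence on each
of its spaces. Replace its spaces of relations by their images, and add all trivial relations. These
spaces remain connected, since the trivial relations for a rule form a connected space which meets
the old relations. We obtain a good system $V'\supset V$ with
$$P'=P(V')=\Cyl\big(P\leftarrow G(\Gamma)\to G(\Gamma')\big).$$
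By Lemmas \ref{cyl} and \ref{key}, $P'$ is $\Sigma$-free and the map
$$P''=\Cyl(P\leftarrow FP\to FS)\longrightarrow P'$$
is a weak equivalence. The map $f$ extends canonically to $P''\to S$. This extension is 1-connected,
because $f$ is 1-connected and $\pi_0P\cong\pi_0P''$. Put $S'=\Cyl(S\leftarrow P''\to P')$ and let
$f':P'\to S'$ be the inclusion. Then $S\to S'$ is a weak equivalence and $f'$ is 1-connected. This is
our new triple.

Identify $S'$ with $S$ in the homotopy category of operads, so that $f'$ extends $f$. The map of
graded spaces $g:S\to FS\to P''\to P'$ satisfies
$$f'g\simeq\id_S,\qquad gf\simeq(P\to P').$$
Now iterate, and let $V^\infty$ be the union of the resulting systems $V^k$. It is good, and it is
recursively presented by Remark \ref{effective}. The operad $P(V^\infty)$ is $\Sigma$-free and is the
homotopy colimit of the $P(V^k)$. So it has a map to $S$ in the homotopy category which extends all
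the $f^k$. This map is bijective on components. It is surjective on homotopy groups by the first
homotopy above, and injective on them by the second.
\end{proof}

\section{A finitely presented monoid of parameters}

In this section a \emph{theory} is an equational theory with finitely many sorts, each of which has a
constant. It has one sort unless we say otherwise. It is \emph{finitely}, respectively
\emph{recursively}, presented if its sets of operations and equations are finite, respectively
recursively enumerable. The \emph{monoid} $M$ of a theory consists of its unary term operations under
composition. As a set, $M$ is the free algebra on one generator, and $M$ acts on the left of every
algebra. An algebra is \emph{projective} if it is a retract of a free one.

\begin{defi}
A \emph{parametrized presentation} over a theory consists of a finite graded set $X$ and finitely
many pairs $(t,t')$ of terms of equal arity in the letters $x(\phi)$, where $x\in X$ and $\phi\in M$.
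For an algebra $A$ let $P[A]$ be the operad with generators $x(a)$ and relations $t(a)=t'(a)$, for
$a\in A$. Here $t(a)$ is obtained from $t$ by replacing each $x(\phi)$ with $x(\phi a)$.
\end{defi}

The functor $A\mapsto P[A]$ preserves filtered colimits. We apply it degreewise to simplicial
algebras. The following standard fact allows us to change the algebra of parameters.

\begin{lem}\label{bar}
Let $Y$ be a functor from algebras to sets which preserves filtered colimits. Let $\scF$ be a small
full subcategory of finitely generated free algebras, such that every finitely generated free algebra
is a retract of one in $\scF$. If $A$ is a degreewise projective simplicial algebra, then the
augmentation of the two-sided bar construction
$$\BarC\big(Y,\scF,\Hom(-,A)\big)\longrightarrow Y(A)$$
is a weak equivalence. In particular $Y$ preserves weak equivalences between degreewise projective
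simplicial algebras.
\end{lem}

\begin{proof}
For $A\in\scF$ there is an extra degeneracy. The assertion passes to retracts and to filtered
colimits, and so holds for all projective algebras. Now take diagonals.
\end{proof}

\begin{defi}
A \emph{pairing} \cite{JT} consists of operations $l$, $r$ and $\langle-,-\rangle$ with
$$l\langle a,b\rangle=a,\qquad r\langle a,b\rangle=b,\qquad\langle la,ra\rangle=a.$$
Let $\scV$ be a theory with sorts $A_s$. We define $\scV^\sharp$ by adding a sort $U$ with a pairing,
and operations $j_s:A_s\to U$ and $\lambda_s:U\to A_s$ with $\lambda_sj_s=1$. We regard $\scV^\sharp$
as a theory with the single sort $U$, by identifying $A_s$ with the image of the idempotent
$j_s\lambda_s$. It is finitely or recursively presented if $\scV$ is.
\end{defi}

\begin{lem}\label{sharp}
The $\scV$-algebra underlying a free $\scV^\sharp$-algebra is free.
\end{lem}

\begin{proof}
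Let $J(Y)$ be the free set with pairing on $Y$. Since there are infinite sets with pairing, we have
$Y\subset J(Y)$, and for $Y'\subset Y$ we have $J(Y')\subset J(Y)$ and $J(Y')\cap Y=Y'$.

Given a set $Y$ of generators, start from $Z_0=\emptyset$. Let $A_k$ be the free $\scV$-algebra on
the sorted set $Z_k$, and put
$$U_k=J\Big(Y\amalg\coprod_sA_{k,s}\Big),\qquad Z_{k+1,s}=U_k\setminus A_{k,s}.$$
By induction these sequences are increasing. Call their unions $A$, $U$ and $Z$. Let $j_s$ be the
inclusion. Let $\lambda_s$ be the identity on $A_s$, and let it send each element of
$U\setminus A_s=Z_s$ to the corresponding free generator of $A_s$. A map from $Y$ to a
$\scV^\sharp$-algebra extends uniquely over $A_0,U_0,A_1,U_1,\dots$ in turn, compatibly with all
operations. So we have constructed the free algebra on $Y$, and $A$ is free on $Z$.
\end{proof}

That auxiliary sorts can enumerate the equations of a theory is known from the work of Bergstra and
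Tucker \cite{BT}. We need a version of this which preserves free algebras.

\begin{propo}\label{higman}
Let $\scU$ be a recursively presented theory. Then there are a finitely presented theory $\scU'$ with
a pairing, and an idempotent $\varepsilon$ in its monoid, with the following properties. For every
$\scU'$-algebra $A$, the set $\varepsilon A$ is a $\scU$-algebra under certain fixed term operations
of $\scU'$. If $A$ is free, so is $\varepsilon A$.
\end{propo}

\begin{proof}
Let $M_0$ be the monoid of $\scU^\sharp$. The pairing reduces all operations and equations to one
variable. Hence a $\scU^\sharp$-algebra is the same thing as a nonempty left $M_0$-set $A$ for which
$(l,r):A\to A\times A$ is bijective. List the unary terms as $m_0=1,m_1,m_2,\dots$. The set of
triples $(i,j,k)$ with $m_i=m_jm_k$ in $M_0$ is recursively enumerable and nonempty. So it is the
range of a triple $(f_1,f_2,f_3)$ of primitive recursive functions.

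We define a finitely presented theory $\scV$ with sorts $D$ and $A$. On $D$ it has a constant 0, a
successor $s$, and the finitely many symbols and defining equations which build the $f_i$ by
composition and primitive recursion. It also has binary operations $g_1,g_2,g_3$ with
$$g_i(sn,n')=g_i(n,n'),\qquad g_i(0,n')=f_i(n').$$
We write $[n]_i=g_i(n,n)$, and we call the terms $s^k0$ \emph{numerals}. On $A$ the theory has a
constant, a pairing, and an operation $D\times A\to A$ with
$$0\cdot a=a,\qquad [n]_1\cdot a=[n]_2\cdot([n]_3\cdot a).\leqno(**)$$
Three more equations say that chosen numerals for $l$, for $r$ and for a constant element of $M_0$
act as $l$, as $r$ and as the constant map. The instances of these equations at numerals say
precisely that $m_ka=(s^k0)\cdot a$ makes $A$ a $\scU^\sharp$-algebra.

Let $(D,A)$ be a free $\scV$-algebra, and let $Y$ be its set of generators of sort $A$. No operation
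leads from $A$ to $D$. The equations on $D$, read from left to right, form a terminating rewriting
system without overlaps. So $D$ is the set of irreducible terms in the generators of sort $D$. If
$n\in D$ is not a numeral, then $n=s^kz$ where $z$ is neither 0 nor a successor. In that case $[n]_i$
is the irreducible term $g_i(z,n)$. These terms are not numerals, and they are distinct for distinct
pairs $(n,i)$. Hence the instance of $(**)$ at such an $n$ merely defines the action of $[n]_1$.

Let $E\subset D$ consist of the elements which are neither numerals nor of the form $[n]_1$. We have
shown that a $\scV$-algebra with first sort $D$ amounts to a $\scU^\sharp$-algebra together with
arbitrary self-maps indexed by $E$. So $A$ is the initial such structure under $Y$. It is the colimit
of the free $\scU^\sharp$-algebras $A_k$ on the sets $Z_0=\emptyset$,
$Z_{k+1}=Y\amalg(E\times A_k)$. Therefore $A$ is the free $\scU^\sharp$-algebra on the colimit of the
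$Z_k$.

Now take $\scU'=\scV^\sharp$ and apply Lemma \ref{sharp} to both $\scV$ and $\scU$.
\end{proof}

\begin{theo}\label{parameters}
Suppose $\scO$ satisfies condition (2) of Theorem \ref{main}. Then there are a finitely presented
theory with a pairing, a parametrized presentation over it, and a weakly contractible, degreewise
free simplicial algebra $\bA$, such that $P[\bA]$ is equivalent to $\scO$. Moreover $P[A]$ is
$\Sigma$-free for every free algebra $A$.
\end{theo}

\begin{proof}
Take $V$ from Theorem \ref{families}. Factoring the inclusion of a vertex, we obtain Kan fibrations
$\widetilde V_\rho\to V_\rho$ with weakly contractible sources. They are surjective because the
$V_\rho$ are connected. The finite product
$$K=\Delta^1\times\prod_xV_x\times\prod_\rho\widetilde V_\rho$$
is weakly contractible and recursively presented, and each factor is a computable retract of it. So
$P(V)$ has generators $x(k)$, $k\in K$, and finitely many families of relations $t(k)=t'(k)$, in
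which the letters have the form $x(\phi k)$ for computable maps $\phi:K\to K$. Indeed one family for
each type says that $x(k)$ depends only on the component of $k$ in $V_x$, one family comes from each
rule, and one says that $1=\id$. Let $\Phi$ be the finite set of maps $\phi$ which occur.

Write $\square^n=(\Delta^1)^n$, and let $j:\Delta^1\to K$ and $\lambda:K\to\Delta^1$ exhibit the
first factor as a retract. Let $\scU$ have a unary operation for each $\phi\in\Phi$, and an $n$-ary
operation $\hat v$ for each map $v:\square^n\to K$, $n\ge0$. These operations act on $K$, with
$\hat v$ acting as $v\circ\lambda^n$. Hence they act on the sets $\Hom(\square^q,K)$. As the
equations of $\scU$ we take those which say that
$$w\longmapsto\hat w(y_1,\dots,y_q)$$
is a homomorphism from $\Hom(\square^q,K)$ to the free algebra on $y_1,\dots,y_q$. They hold in $K$,
and $\scU$ is recursively presented. This homomorphism has a left inverse, which sends $y_i$ to
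$j\circ\mathrm{pr}_i$. Since $\Delta^q$ is a retract of $\square^q$, the algebra $K_q$ is projective.
Thus $P(V)=P[K]$ for a parametrized presentation over $\scU$, and $K$ is degreewise projective.

Choose $\scU'$ and $\varepsilon$ by Proposition \ref{higman}. The functor $A\mapsto P[\varepsilon A]$
is given by a parametrized presentation over $\scU'$: we precompose the $\phi$ with $\varepsilon$ and
add the relations $x(a)=x(\varepsilon a)$. This is the presentation we want. If $A$ is free, then
$\varepsilon A$ maps to $K_0$. So $P[\varepsilon A]$ maps to a $\Sigma$-free operad and is itself
$\Sigma$-free.

Let $\bA$ be the standard free simplicial resolution of the one-point $\scU'$-algebra. Its retract
$\varepsilon\bA$ is a weakly contractible, degreewise free $\scU$-algebra. Let
$K'\to K\times\varepsilon\bA$ be a weak equivalence from a degreewise free simplicial $\scU$-algebra.
By Lemma \ref{bar} both maps in $P[K]\leftarrow P[K']\to P[\varepsilon\bA]$ are weak equivalences.
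\end{proof}

Finally we pass from the theory to its monoid. The argument uses the conjugation trick familiar from
Thompson's groups. For the theory of a pairing alone, compare \cite{dWE}.

\begin{lem}\label{monoid}
The monoid $M$ of a finitely presented theory with a pairing is a finitely presented monoid.
\end{lem}

\begin{proof}
Using the pairing, and regarding constants as constant unary operations, we may assume that the
operations are $\langle-,-\rangle$ and a finite set $Y$ of unary ones. We may likewise assume that
all equations besides those of the pairing have one variable. For $a\in M$ put
$$\psi(a)=\langle al,r\rangle,\qquad\tau=\langle r,l\rangle,\qquad\delta=\langle1,1\rangle,\qquad
\psi'(a)=\tau\psi(a)\tau.$$
Then $\psi$ is an endomorphism of $M$, and $\langle a,b\rangle=\psi(a)\psi'(b)\delta$. Let $\alpha$
be the operation $\langle x,\langle y,z\rangle\rangle\mapsto\langle\langle x,y\rangle,z\rangle$ and
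$\beta$ its inverse. We may assume that $l,r,\tau,\delta,\alpha,\beta\in Y$. The following identities
hold in $M$:
\begin{gather*}
\tau^2=\alpha\beta=\beta\alpha=l\delta=r\delta=\psi(l)\psi'(r)\delta=1,\qquad l\tau=r,\\
l\psi(a)=al,\qquad r\psi(a)=r,\qquad\psi(a)\psi'(b)=\psi'(b)\psi(a),\\
\delta a=\psi(a)\psi'(a)\delta,\qquad\psi^2(a)=\alpha\psi(a)\beta.
\end{gather*}

Let $W$ be the free monoid on symbols $y$ and $\psi y$, for $y\in Y$. Define an endomorphism $\psi$
of $W$ by $y\mapsto\psi y$ and $\psi y\mapsto\alpha(\psi y)\beta$. Let $E$ be the finite set of
relations consisting of the displayed identities, with $a$ and $b$ generators of $W$, and of the
one-variable equations of the theory, rewritten by means of
$\langle a,b\rangle=\psi(a)\psi'(b)\delta$. Put $M'=W/(E\cup\psi E)$.

The homomorphisms $\psi^2$ and $\alpha\psi(-)\beta$ from $W$ to $M'$ agree on generators, so they are
equal. Hence the relations $\psi^2E$ hold in $M'$, and $\psi$ descends to $M'$. By induction on word
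length the displayed identities hold for all $a,b\in M'$. They imply that
$\langle a,b\rangle=\psi(a)\psi'(b)\delta$ is a pairing on $M'$ with
$\langle a,b\rangle c=\langle ac,bc\rangle$ and $\psi(a)=\langle al,r\rangle$. So $M'$, with $Y$
acting by left multiplication, is an algebra over the theory and is generated by 1. The resulting
surjection $M\to M'$, followed by the evident homomorphism $M'\to M$, is the identity. Hence
$M'\cong M$.
\end{proof}

\section{Construction of the categorical operad}

Fix the data provided by Theorem \ref{parameters}, and let $M$ be the monoid of the theory. The
pairing and the constant make every finitely generated free algebra a retract of $M$.

If $P$ is an operad and $A$ is a set, then the sets of maps $A\to P(n)\times A^n$ form an operad. To
compose, one feeds the $i$-th output in $A$ of the first map into the second map, and composes the
two resulting elements of $P$. The same construction applies to spaces.

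\begin{defi}
Let $Y_n(A)=P[A](n)\times A^n$. We define $\scR(n)$ to be the set of natural transformations
$A\to Y_n(A)$ between functors from algebras to sets. By the Yoneda lemma
$\scR(n)=P[M](n)\times M^n$. This is a right $M$-set, and the composition in $\scR$ is
$$(p;\phi_1,\dots,\phi_n)\circ_i(p';\phi'_1,\dots,\phi'_m)=
\big(p\circ_i(p'\phi_i);\,\phi_1,\dots,\phi'_1\phi_i,\dots,\phi'_m\phi_i,\dots,\phi_n\big).$$
We write $[\phi]=(\id;\phi)\in\scR(1)$. The right action of $\phi$ on $\scR(n)$ is then
$[\phi]\circ-$.
\end{defi}

\begin{lem}\label{Rfp}
The operad of sets $\scR$ is $\Sigma$-free and finitely presented.
\end{lem}

\begin{proof}
It is $\Sigma$-free because $P[M]$ is. Call a tuple $(\phi_1,\dots,\phi_k)$ in $M$ \emph{generic} if
it defines a bijection $A\to A^k$ for every algebra $A$. The pairing provides a generic tuple
$(\xi_0,\dots,\xi_m)$ for each $m\ge0$. For $x\in X(m)$ put $\bar x=(x(\xi_0);\xi_1,\dots,\xi_m)$.
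For $\phi\in M$ and $1\le i\le m$ define $\phi^{(i)}\in M$ by $\xi_i\phi^{(i)}=\phi\xi_i$ and
$\xi_j\phi^{(i)}=\xi_j$ for $j\ne i$. Then
$$\bar x\circ_i[\phi]=[\phi^{(i)}]\circ\bar x.$$
Since $\phi\mapsto\phi^{(i)}$ is a homomorphism, these relations follow from the finitely many in
which $\phi$ is a generator of $M$.

Suppose first that the parametrized presentation has no relations. We claim that $\scR$ is presented
by the relations above together with a presentation of the monoid of all $[\phi]$, which is
$M^{op}$. The relations bring any expression into the form $[\phi]\circ\bar t$, where $t\in FX$ and
$\bar t$ is the corresponding composite of the $\bar x$. By induction on $t$, the elements of $M$
which $\bar t$ attaches to the nodes and leaves of $t$ form a generic tuple. So each element of
$\scR$ equals $[\phi]\circ\bar t$ for exactly one pair $(\phi,t)$. This proves the claim.

In general we add, for each pair $(t,t')$ of arity $m$ in the parametrized presentation, the single
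relation $(t(\xi_0);\xi_1,\dots,\xi_m)=(t'(\xi_0);\xi_1,\dots,\xi_m)$. Inserting this into a composite
of generators $\bar x$ gives an instance of the relation in context whose parameters form a generic
tuple. Composing with the $[\phi]$ then gives every instance in that context. The lemma now follows
from Lemma \ref{monoid}.
\end{proof}

Let $c\in M$ be a constant operation, so that $c\phi=c$ for all $\phi$. Put $e=[c]$ and define $\scT$
as in Theorem \ref{main}(3). Explicitly, an object of $\scT(n)$ is a nonplanar tree with $n$ numbered
leaves, whose nodes are labelled in $\scR$ and whose inner edges are labelled $d$ or $h$. A morphism
into it is given by choosing, for each edge labelled $h$, either the identity or one of the two
generating morphisms. By Remark \ref{rigid}, $\scT$ is $\Sigma$-free.

Thus $B\scT(n)$ is assembled from cubes, like the associahedra in \cite{FGV} and the $W$-construction
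of \cite{BV}. Its points are trees as above whose inner edges are labelled either $d$ or by a number
in $[0,1]$. An edge labelled 0 may be shrunk, composing the labels at its ends. An edge labelled 1
which is the $i$-th input of a node labelled $y$ may be relabelled $d$, provided that $y$ is replaced
by $y\circ_ie$.

For a right $M$-space $Z$ we write $Z_{hM}=\BarC(Z,M,|\bA|)$. Since $|\bA|$ is contractible, this is
a model for the homotopy orbit space. We let $M$ act on $B\scT(n)$ by $[\phi]\circ-$.

\begin{lem}\label{orbits}
The evaluation map $\scR(n)_{hM}\to|Y_n(\bA)|$ and the inclusion $\scR(n)_{hM}\to B\scT(n)_{hM}$ are
weak equivalences.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{bar} with $\scF=\{M\}$. Under evaluation, the map $-\circ_ie$
corresponds to the action of $c$ on the $i$-th factor $\bA$ of $Y_n(\bA)$. As this factor is weakly
contractible, $-\circ_ie$ is a weak self-equivalence of $\scR(n)_{hM}$ for all $n$ and $i$.

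Filter $B\scT(n)$ by the number of inner edges. The bottom stage is $\scR(n)$. Consider a tree with
at least one inner edge, and a node $w$ of it with $m$ inputs. Let $I$ be the set of those inputs
which are inner edges. The labels of $w$ and of these edges form a space
$$Z_w=\scR(m)\times\big([0,1]\amalg\{d\}\big)^I/\!\sim,$$
where $\sim$ is the relation at the label 1. So $Z_w$ is the iterated mapping cylinder of the
commuting maps $-\circ_ie$, $i\in I$. Let $\partial Z_w$ be the subspace where some edge has the
label 0. Each stage of the filtration is obtained from the previous one by attaching the products of
pairs $\prod_w(Z_w,\partial Z_w)$, modulo the automorphisms of the trees, which act freely. The
monoid $M$ acts only on the factor belonging to the root node. So it suffices to show that
$(\partial Z_w)_{hM}\to(Z_w)_{hM}$ is a weak equivalence when $w$ is the root node.

For $I'\subset I$ let $Z_{I'}\subset(Z_w)_{hM}$ be the subspace where all edges in $I'$ have the
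label 0. It deformation retracts onto the copy of $\scR(m)_{hM}$ where all other edges have the label
$d$. The inclusion of $Z_I=\scR(m)_{hM}$, followed by this retraction, is the composite of the maps
$-\circ_ie$ for $i\notin I'$. Hence $Z_I\to Z_{I'}$ is a weak equivalence for every $I'$. Now
$(Z_w)_{hM}=Z_\emptyset$, while $(\partial Z_w)_{hM}$ is the union of the $Z_{\{i\}}$, whose
intersections are the $Z_{I'}$ with $I'\ne\emptyset$. Since $I$ is nonempty for the root node, $Z_I$
maps to both spaces by weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that $B\scT$ is equivalent to $|P[\bA]|$. Consider the topological operad
$$\scE(n)=\mathrm{Map}\big(|\bA|,\;|P[\bA](n)|\times|\bA|^n\big).$$
The maps whose first component is constant form a suboperad, which projects onto $|P[\bA]|$. Since
$|\bA|$ is contractible, both the inclusion and the projection are weak equivalences.

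By its definition $\scR$ maps to $\scE$. The operad $B\scT$ is obtained from $\scR$ by freely
adjoining $d$ and a path from $\id$ to $e\circ d$. So we can extend to a map of operads
$B\scT\to\scE$, by sending $d$ to the identity and choosing a homotopy from the identity of $|\bA|$
to $c$. We show that this map is a weak equivalence. A point of $|\bA|$ gives the vertical maps in
the commutative diagram
$$\xymatrix{&B\scT(n)\ar[r]\ar[d]&\scE(n)\ar[d]\\
\scR(n)_{hM}\ar[r]&B\scT(n)_{hM}\ar[r]&|Y_n(\bA)|.}$$
By Lemma \ref{orbits} both maps in the lower row are weak equivalences. So is the right vertical map,
which is evaluation at the chosen point.

In $B\scT(1)$ each $[\phi]$ is joined by a path to $[\phi]\circ e\circ d=e\circ d$, and hence to the
identity. So $M$ acts on $B\scT(n)$ by homotopy equivalences. By the lemma preceding the proof of
Theorem B in \cite{Q}, $B\scT(n)$ is then the homotopy fibre of $B\scT(n)_{hM}\to BM$. But $BM$ is
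contractible, since $c$ is a natural transformation from the identity of $M$ to the trivial
homomorphism. Thus the left vertical map is a weak equivalence, and therefore so is the top map.
\end{proof}

\section{Relation to other coherence and realization theorems}

The hypotheses of Theorem \ref{main} are easy to check in practice. The existence of a finite
1-skeleton concerns only $\pi_0$ and $\pi_1$, and operads defined by explicit formulas usually have
evident recursive presentations.

\begin{coro}\label{simply}
Suppose all components of all $\scO(n)$ are simply connected. Then $\scO$ is equivalent to the nerve
of a finitely presented operad in $CAT$ iff it is equivalent to a recursively presented operad and
the operad of sets $\pi_0\scO$ is finitely presented.
\end{coro}

\begin{proof}
A finite presentation of $\pi_0\scO$ gives a map from a finite 1-dimensional operad which is
bijective on components, and conversely. Here such a map is automatically 1-connected.
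\end{proof}

\begin{coro}
The framed little $n$-discs operads and the genus zero Deligne--Mumford operad are equivalent to
classifying spaces of $\Sigma$-free finitely presented operads in $CAT$.
\end{coro}

\begin{proof}
These operads consist of semialgebraic sets and maps, whose defining formulas can be computed from
the arities. For the Deligne--Mumford spaces one uses the embedding by cross ratios, in which
composition copies coordinates and inserts $0$, $1$ or $\infty$. The continuous semialgebraic
simplices defined over the real algebraic numbers form a suboperad of the singular complex. It is
recursively presented by Tarski's decision procedure. Its spaces are Kan complexes, whose homotopy
groups are the semialgebraic homotopy groups, and these agree with the topological ones
\cite[Chapter III]{DK}.

The Deligne--Mumford spaces are simply connected, and their operad of components is that of
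commutative semigroups. So they have a finite 1-skeleton, as in Corollary \ref{simply}. The unframed
little $n$-discs have a finite 1-skeleton, being equivalent to the operad of $n$-fold monoidal
categories \cite{BFSV}. Framing multiplies the space of arity $k$ by $SO(n)^k$. So it suffices to
adjoin one unary loop which generates $\pi_1SO(n)$.
\end{proof}

McDuff \cite{McD} proved that every connected CW complex is homotopy equivalent to the classifying
space of a monoid. Ben-Bassat \cite{BB} recently proved Fiedorowicz's conjecture that the monoid can
be taken finite when the complex is finite and simply connected. The unary case of our theorem gives
the exact answer for finitely presented monoids.

\begin{coro}
A connected space $Z$ is weakly equivalent to the classifying space of a finitely presented monoid
iff it is weakly equivalent to a recursively presented simplicial set and receives a 2-connected map
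from a finite 2-complex.
\end{coro}

\begin{proof}
Regard monoids as operads with only unary operations. If $Q$ is a finite 1-dimensional monoid, then
$BQ$ is equivalent to the 2-complex of the corresponding presentation. A finitely presented monoid
has a recursively presented nerve and receives a 1-connected map from such a $Q$. So the conditions
are necessary.

Conversely, suppose they hold. The Kan loop group $S$ of $Z$ then has a recursively presented model.
Write the finite 2-complex as a group presentation, and turn this into a monoid presentation by
adjoining two-sided inverses. The resulting $Q$ is grouplike, and $BQ$ differs from the 2-complex by
a wedge of 2-spheres. So there is a 2-connected map $BQ\to Z$. Looping it shows that $S$ has a finite
1-skeleton.

Apply sections 3 and 4 to $S$. The finitely presented operad $\scR$ has only unary operations, and it
is the semidirect product of the monoids $P[M]$ and $M^{op}$. By Thomason's homotopy colimit theorem
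\cite{Th1}, its classifying space as a monoid is equivalent to $(BP[M])_{hM}$. By Lemma \ref{bar},
applied to the functors $A\mapsto P[A]^k$, this is equivalent to $BP[\bA]\simeq BS\simeq Z$.
\end{proof}

\begin{rema}
Neither half of condition (2) in Theorem \ref{main} implies the other. A free monoid on infinitely
many generators is recursively presented but has no finite 1-skeleton. The loop groups of 2-connected
spaces all have finite 1-skeleta, but there are uncountably many of them up to equivalence.
\end{rema}

\begin{rema}
The operads of \cite{BFSV} and \cite{FGV} consist of posets, so that all formal diagrams commute in
their algebras. This cannot be achieved in general. Indeed, in the spirit of Stong's theorem on
finite H-spaces \cite{Sto}, we have $\pi_1(B\scT(1),\id)=0$ whenever $\scT(1)$ is a poset.

To see this, consider a loop $\id=a_0\le b_1\ge a_1\le\dots\le b_k\ge a_k=\id$. Let $\lambda_i$ be
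its segment from $a_{i-1}$ to $a_i$, and let $\mu_i$ be its segment from $a_0$ to $a_i$, except that
$\mu_k$ is to be constant. The loops $\mu_{i-1}*\lambda_i*\mu_i^{-1}$ are trivial for $i<k$, and the
last one is the given loop. So the given loop is homotopic to their pointwise product, which is
conjugate to the pointwise product of the $\lambda_i$. The latter runs from $a_1\cdots a_{k-1}$ to
$b_1\cdots b_k$ and returns along the same edge.

Hence for $n\ge2$ no operad of posets models the framed little $n$-discs, although a finitely
presented operad of categories does.
\end{rema}

\end{document}
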